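# Monotone rich-ad auctions: an e/(e−1) approximation, a tight 9/8 for small ads, and a deterministic truthful FPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Bhawalkar, Mehta, Mohan and Psomas gave a randomized 3-approximation for the Rich Ads problem that is monotone in both the bid and the reported set of ads. We improve the ratio to e/(e−1)+ε ≈ 1.582 in fully polynomial time. We show that the best ratio of a monotone rule tends to exactly 9/8 as ads become small relative to the page. We raise the lower bound from 12/11 to 9/8 for randomized monotone rules, and from 2 to 1+√2 for deterministic ones. If only truthfulness is required, we give a deterministic FPTAS.

## 1. Introduction

### The model

We use the model of [1]. There are $n\ge2$ advertisers and a page of integer size $W$. Each advertiser has her own public universe of at most $M$ ads. Ad $j$ has a public click probability $\alpha_j>0$ and a public integer size $1\le w_j\le W$.

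Advertiser $i$ privately knows her value per click $v_i$ and her set $A_i$ of available ads. She reports a bid $b_i\ge0$ and a set $S_i\subseteq A_i$. A feasible allocation shows at most one reported ad per advertiser, with total size at most $W$.

Let $x_i(b,S)$ be the expected number of clicks that an allocation rule gives to $i$. The rule is **monotone** if $x_i$ is nondecreasing in $b_i$ and in $S_i$. By [1, Lemma 1], a monotone rule is truthful, in expectation if randomized, when paired with the Myerson payments

$$p_i=b_ix_i(b,S)-\int_0^{b_i}x_i(z,b_{-i},S)\,dz .$$

Let OPT be the maximum welfare of a feasible allocation. A rule has **ratio** $R$ if $\sum_i b_ix_i\ge \mathrm{OPT}/R$ on every input. We write $\mathrm{LP}(C)$ for the fractional optimum with page size $C$, so $\mathrm{OPT}\le\mathrm{LP}(W)$.

### Previous results

**Monotone rules.** The main theorem of [1] is a randomized monotone rule with ratio 3, and its guarantee holds even against $\mathrm{LP}(W)$. The same paper proves lower bounds of 12/11 for randomized rules and 2 for deterministic rules. I know of no later improvement of these bounds. Batziou et al. [2] study a related single-parameter model with positions.

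Monotonicity in $S_i$ is also studied as strategyproofness without money. Chen, Gravin and Lu [3] treat knapsack problems in that setting. Cembrano, Klimm and Knaack [4] obtain a randomized 2-approximation in the different model where several items of one agent may be packed.

**Truthful mechanisms that need not be monotone.** Rich Ads is a special case of multi-unit auctions. It therefore has:

- a deterministic truthful PTAS (Dobzinski and Nisan [5]);
- a truthful-in-expectation FPTAS (Dobzinski and Dughmi [6]).

Babaioff, Dobzinski and Ron [7] give a deterministic truthful FPTAS for single-crossing domains. This covers publicly known sets $A_i$. With private sets, the domain is not single-crossing.

### New results

All algorithms below run in time polynomial in the input size, $M$ and $1/\varepsilon$.

**Theorem 1.** For every $\varepsilon>0$ there is a randomized monotone rule with ratio $e/(e-1)+\varepsilon$.

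**Theorem 2.** For every $\varepsilon>0$ there is a greedy randomized monotone rule with ratio $9/4+\varepsilon$ against $\mathrm{LP}(W)$. If all ads have size at most $\delta W$ for a public $\delta<1$, there is one with ratio $(9/8+\varepsilon)/(1-\delta)$ against $\mathrm{LP}(W)$.

**Theorem 3.** The following hold regardless of running time.

(a) For every $\delta>0$, no monotone rule has ratio below $9/8$ on instances whose ads have size at most $\delta W$.

(b) No deterministic monotone rule has ratio below $1+\sqrt2$.

**Theorem 4.** For every $\varepsilon>0$ there is a deterministic, truthful, individually rational mechanism with nonnegative payments and ratio $1+\varepsilon$.

| Class | Previously | Here |
|---|---|---|
| Randomized monotone | between 12/11 and 3 | between 9/8 and e/(e−1)+ε |
| Same, as $\delta\to0$ | no matching bounds | exactly 9/8 |
| Deterministic monotone | at least 2 | at least 1+√2 |
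| Deterministic truthful | PTAS | FPTAS |

Our randomized rules are monotone in expected clicks, which is the definition in [1]. Unlike the particular rule of [1], they are not claimed to be mixtures of deterministic monotone rules. For unrestricted sizes, the gap between 9/8 and e/(e−1) remains open.

## 2. Proof of Theorem 1

An advertiser's marginal contribution to optimal welfare, divided by her bid, is monotone in both her bid and her set. However, ties can make every marginal contribution zero.

We therefore multiply the bids by independent random factors and give each advertiser her expected marginal contribution against the perturbed competitors. For approximately log-uniform factors on $[1/e,1]$, these amounts are jointly feasible and recover about a $1-1/e$ fraction of the optimum.

Discarding part of an allocation so that a marginal contribution remains is in the spirit of Cole, Gkatzelis and Goel [8]. The log-uniform distribution is familiar from the analysis of Ranking [9].

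### 2.1 A general reduction

A **range** is a finite set $\mathcal R$ fixed independently of the reports. Given $S$, each $o\in\mathcal R$ specifies a lottery over feasible allocations. Advertiser $i$'s expected clicks in this lottery, $\chi_i(o,S_i)$, must depend on $S$ only through $S_i$ and must be nondecreasing in $S_i$. Put

$$F(b;S)=\max_{o\in\mathcal R}\sum_i b_i\chi_i(o,S_i).$$

A **maximizer** is a deterministic algorithm that returns a maximizing $o$ and the numbers $\chi_i(o,S_i)$.

**Proposition 5.** For every range and every integer $m\ge2$, there is a monotone rule that makes $3n+1$ calls to a maximizer and has expected welfare at least $(1-1/e-n/m)\,F(b;S)$.

**The rule.** Let $q=1-1/m$. Draw $\theta_1,\dots,\theta_n$ independently and uniformly from $\{1,q,\dots,q^{m-1}\}$. Then

$$\mathbb E\theta_i=1-q^m\ge1-1/e. \tag{1}$$

Write $\theta b=(\theta_kb_k)_k$. For $z\ge0$ define

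$$f_i(z)=F\big(zb_i,(\theta b)_{-i};S\big),\qquad g_i(z)=b_i\chi_i(o,S_i),$$

where $o$ is the maximizer's output on the bids $(zb_i,(\theta b)_{-i})$. Neither function depends on $\theta_i$. The function $f_i$ is convex and nondecreasing, and

$$f_i(z')\ge f_i(z)+(z'-z)g_i(z)\qquad\text{for all } z,z'\ge0. \tag{2}$$

Compute

$$y_i=m\big[f_i(\theta_i)-f_i(q\theta_i)\big]+(1-\theta_i)\frac{f_i(q^m)-f_i(0)}{q^m}.$$

Sample an allocation from the maximizer's output on $\theta b$. Keep advertiser $i$'s ad with probability $y_i/g_i(\theta_i)$ and discard it otherwise. If $g_i(\theta_i)=0$, discard it.

**Proof of Proposition 5.**

*The probabilities are valid.* Clearly $y_i\ge0$. By (2), the first term of $y_i$ is at most $m(1-q)\theta_ig_i(\theta_i)=\theta_ig_i(\theta_i)$. Since $q^m\le\theta_i$, convexity and (2) give

$$\frac{f_i(q^m)-f_i(0)}{q^m}\le\frac{f_i(\theta_i)-f_i(0)}{\theta_i}\le g_i(\theta_i).$$

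Hence $y_i\le g_i(\theta_i)$. Conditional on $\theta$, advertiser $i$ receives expected reported value exactly $y_i$.

*Monotonicity.* Average over $\theta_i$ with $\theta_{-i}$ fixed. The first term of $y_i$ telescopes to $f_i(1)-f_i(q^m)$. By (1), the second averages to $f_i(q^m)-f_i(0)$. Thus

$$b_i\,x_i(b,S)=\mathbb E\Big[F\big(b_i,(\theta b)_{-i};S\big)-F\big(0,(\theta b)_{-i};S\big)\Big]. \tag{3}$$

The first term inside the expectation is nondecreasing in $S_i$, and the second does not depend on $S_i$. So $x_i$ is nondecreasing in $S_i$ when $b_i>0$.

The right side of (3) is convex in $b_i$ and vanishes at $0$, so its quotient by $b_i$ is nondecreasing. Finally, $x_i=0$ when $b_i=0$. The rule is therefore monotone.

*Welfare.* For $1\le k\le m-1$, inequality (2) gives

$$f_i(q^{k-1})-f_i(q^k)\ge\frac{q^{k-1}}m\,g_i(q^k)\ge\frac{q^k}m\,g_i(q^k).$$

Sum over $k$ and use $g_i(1)\le F(b;S)$ to get

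$$f_i(1)-f_i(0)\ge\mathbb E_{\theta_i}\big[\theta_ig_i(\theta_i)\big]-\frac{F(b;S)}m .$$

By definition, $\sum_i\theta_ig_i(\theta_i)=F(\theta b;S)$. Summing (3) over $i$ therefore yields

$$\sum_ib_ix_i\ge\mathbb E\,F(\theta b;S)-\frac nmF(b;S).$$

The function $F$ is convex and positively homogeneous in the bids. By Jensen's inequality and (1),

$$\mathbb E\,F(\theta b;S)\ge(1-q^m)F(b;S)\ge(1-1/e)F(b;S). \qquad ∎$$

### 2.2 An efficient range

We use the main algorithmic result of Dobzinski and Dughmi [6, Section 3].

> Consider $W$ identical units and $n$ bidders with nondecreasing, normalized valuations given by value queries. For every $\eta\in(0,1/2)$ there is a finite set of lotteries over allocations, depending only on $n,W,\eta$, whose best member always has expected welfare at least $1-\eta$ times the optimum. A best member can be computed exactly in time $\mathrm{poly}(n,\log W,1/\eta)$. Each lottery gives bidder $i$ a specified quantity with a specified probability, and otherwise nothing.

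Apply this to the valuations

$$s\mapsto b_i\max\{\alpha_j:j\in S_i,\ w_j\le s\},\qquad \max\emptyset=0.$$

An advertiser who receives $s$ units shows her reported ad with the most clicks among those of size at most $s$. This is a range in our sense, and $F\ge(1-\eta)\mathrm{OPT}$.

With $m=\lceil n/\eta\rceil$, Proposition 5 gives welfare at least $(1-1/e-\eta)(1-\eta)\mathrm{OPT}$. Taking $\eta$ to be a small constant multiple of $\varepsilon$ proves Theorem 1. ∎

**Payments.** The sampling method of [10] applies. Let

$$\xi_i(c)=\frac{F(c,(\theta b)_{-i};S)-F(0,(\theta b)_{-i};S)}{c}.$$

If $b_i>0$, draw $Z$ uniformly from $(0,1]$ and charge $b_i[\xi_i(b_i)-\xi_i(Zb_i)]$. This charge is nonnegative, and by (3) its expectation is the Myerson payment.

**Remark.** Proposition 5 does not use the knapsack structure. Suppose agents own items with public values, can hide items, and the feasible sets form any downward-closed family. Let $\mathcal R$ be that family, let $\chi_i(o,S_i)$ be the value of $o\cap S_i$, and set all $b_i=1$.

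Given an exact optimizer, we obtain a mechanism without money that is strategyproof in expectation and has ratio $e/(e-1)+\varepsilon$. In the model of [4] this beats their ratio 2, although their mechanism has the stronger property of universal strategyproofness.

## 3. Proof of Theorem 2

The greedy rule of [1] hands out space. Ours raises click targets along a monotone path and meets each target with the least possible expected space.

Add a null ad with no clicks and size $0$. For $0\le t\le\max_{j\in S_i}\alpha_j$, let $\sigma_i(t)$ be the least expected size of a lottery over $S_i$ and the null ad that has $t$ expected clicks.

The graph of $\sigma_i$ is the lower convex hull of the points $(\alpha_j,w_j)$ and $(0,0)$. So $\sigma_i$ is continuous and strictly increasing, and each value is attained by mixing at most two options. Enlarging $S_i$ can only decrease $\sigma_i(t)$.

### 3.1 The targets

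Fix a capacity $C>0$ and a positive multiple $m$ of 9. Put

$$\rho=\frac89-\frac1m,\qquad r(x)=1-\frac1{9(1-x)}\quad(0\le x\le 8/9).$$

The function $r$ is nonnegative and decreasing, and $(1-x)r(x)=8/9-x$.

For each advertiser $i$, each $j\in S_i$ and each $\ell=1,\dots,8m/9$, create a **request** with

$$\text{target }\ \alpha_j\ell/m\qquad\text{and priority }\ r(\ell/m)\,b_i\alpha_j/w_j .$$

Start with all $t_i=0$. Process the requests by decreasing priority, breaking ties by a fixed order on the triples $(i,j,\ell)$.

Granting a request replaces $t_i$ by the maximum of $t_i$ and the request's target. If this would violate $\sum_k\sigma_k(t_k)\le C$, raise $t_i$ only until equality holds, and stop.

**Lemma 6.** The final $t_i$ is nondecreasing in $b_i$ and $S_i$.

*Proof.* Let primes denote a run in which $i$ has raised her bid or enlarged her set, and suppose $t_i'<t_i$. Let $Q$ be the request that last raised $t_i$ in the old run. Its target exceeds $t_i'$, so the new run stops at or before $Q$.

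Every request of another advertiser that the new run reaches precedes $Q$ in the new order. It therefore precedes $Q$ in the old order, and it was fully granted in the old run. Thus $t_k'\le t_k$ for $k\ne i$.

Also $\sigma_i'(t_i')\le\sigma_i(t_i')<\sigma_i(t_i)$. Hence

$$C=\sum_k\sigma_k'(t_k')<\sum_k\sigma_k(t_k)\le C,$$

a contradiction. ∎

**Lemma 7.** $\sum_ib_it_i\ge\rho\,\mathrm{LP}(C)$.

*Proof.* Let $\lambda$ be the priority of the stopping request, or $0$ if all requests are granted. In both cases $\lambda\sum_i\sigma_i(t_i)=\lambda C$.

We claim that for every advertiser $i$ and each of her options $k$, including the null ad,

$$G_i:=b_it_i-\lambda\sigma_i(t_i)\ \ge\ \rho\,b_i\alpha_k-\lambda w_k. \tag{4}$$

Averaging (4) with the weights of an optimal fractional solution and summing over $i$ gives

$$\sum_ib_it_i-\lambda C\ge\rho\,\mathrm{LP}(C)-\lambda C,$$

which is the lemma. Inequality (4) is trivial if $k$ is null and $t_i=0$. Two cases remain.

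*Case 1: $k$ is not null and $t_i\le\alpha_k$.* Put $x=t_i/\alpha_k$. Since $\sigma_i(t_i)\le xw_k$,

$$G_i\ge x\,b_i\alpha_k+(1-x)\lambda w_k-\lambda w_k .$$

This proves (4) if $x\ge\rho$.

Otherwise put $x'=x+1/m<8/9$. The request $(i,k,\lfloor mx\rfloor+1)$ was not fully granted, so its priority is at most $\lambda$. Hence $\lambda w_k\ge r(x')b_i\alpha_k$, and

$$(1-x)\lambda w_k\ge(1-x')r(x')\,b_i\alpha_k=(\rho-x)\,b_i\alpha_k .$$

Again (4) follows.

*Case 2: $t_i>\alpha_k$.* Let $j$ be the ad of the request that last raised $t_i$. Put $x=t_i/\alpha_j$ and $u=\alpha_k/\alpha_j$, so that $0\le u<x\le8/9$. That request has priority at least $\lambda$ and target at least $t_i$, so $\lambda w_j\le r(x)b_i\alpha_j$.

Showing $j$ with probability $y=(x-u)/(1-u)$, and $k$ otherwise, yields $t_i$ clicks. Thus $\sigma_i(t_i)\le yw_j+w_k$, and

$$G_i\ge b_i\alpha_j\big(x-y\,r(x)\big)-\lambda w_k .$$

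It suffices to show that $x-y\,r(x)\ge8u/9$. Write $s=1-x$, $z=1-u$ and $r=r(x)=(9s-1)/(9s)$. By the AM–GM inequality,

$$x-yr-\frac{8u}9=\frac{rs}z+\frac{8z}9-r(1+s)\ \ge\ \sqrt{\frac{32rs}9}-r(1+s).$$

The last expression is nonnegative because

$$32s^2-(9s-1)(1+s)^2=(1-s)(3s-1)^2\ge0. \qquad ∎$$

### 3.2 Rounding

We use standard pipage rounding [11]. Represent $t_i$ by a lottery over at most two options that attains $\sigma_i(t_i)$. Let $\pi_i$ be the probability of the larger option, and let $d_i>0$ be the difference between the two sizes.

While two probabilities $\pi_i,\pi_k$ are fractional, move them along $\pm(1/d_i,-1/d_k)$ until one becomes integral. Choose the sign at random so that the expected move is zero. Each step preserves every $\mathbb E\pi_i$, and it preserves $\sum_i d_i\pi_i$ exactly.

At the end, at most one advertiser is fractional. Call her exceptional, and draw her ad from her remaining lottery. The other advertisers' ads have total size at most $C$.

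- **General sizes.** Take $C=W$. With probability $1/2$ show only the exceptional advertiser's ad, if there is one. Otherwise show all the other ads. Then $x_i=t_i/2$.
- **Sizes at most $\delta W$.** Take $C=(1-\delta)W$ and show all the selected ads. They fit, and $x_i=t_i$. Scaling a fractional solution shows that $\mathrm{LP}(C)\ge(1-\delta)\mathrm{LP}(W)$.

With $m=\Theta(1/\varepsilon)$, Lemmas 6 and 7 prove Theorem 2. ∎

## 4. Proof of Theorem 3

### (a) Randomized rules

Take $n=2k$ advertisers, all bidding 1. Each has a large ad with $(\alpha,w)=(1,2n)$ and a small ad with $(\alpha,w)=(1/2,1)$. Let $W=2nk+n$.

At most $k$ large ads fit, and all the small ads fit alongside them. Every ad has size at most $W/k$.

Each advertiser independently reports either only her large ad or both ads, with probability $1/2$ each. Fix a monotone rule. Let $X_i$ and $Y_i$ be advertiser $i$'s expected clicks conditional on these two reports, respectively. Independence and monotonicity give $X_i\le Y_i$.

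Her large ad is shown with probability $X_i$ under the first report, and with probability at least $2Y_i-1$ under the second. Therefore $\sum_i(X_i+2Y_i-1)/2\le k$, that is,

$$\sum_i(X_i+2Y_i)\le2n.$$

The expected welfare is thus

$$\sum_i\frac{X_i+Y_i}2\le\sum_i\frac{X_i+2Y_i}3\le\frac{2n}3 .$$

Let $N$ be the number of advertisers who report only the large ad. Then $\mathrm{OPT}\ge\min(N,k)+(n-N)/2$. Also

$$\mathbb E(k-N)^+=\tfrac12\mathbb E|N-k|\le\sqrt n/4,$$

so $\mathbb E\,\mathrm{OPT}\ge3n/4-\sqrt n/4$.

The ratio is therefore at least $9/8-3/(8\sqrt n)$. Let $n\to\infty$. ∎

### (b) Deterministic rules

Let $W=100$, and let three advertisers $A,B,K$ each bid 2. We list ads as (value, size), so the click probabilities are half the values.

- Each of $A$ and $B$ has ad 1 $=(1,1)$, ad 2 $=(1+\varepsilon,30)$ and ad 3 $=(1+2\varepsilon,60)$.
- $K$ has a small ad $(\sqrt2,1)$ and a big ad $(\sqrt2+\varepsilon,98)$.

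Suppose a deterministic monotone rule has ratio $R<1+\sqrt2$. Choose a small $\varepsilon>0$ with

$$R<\min\left\{\frac{2+\sqrt2}{\sqrt2+\varepsilon},\ \frac{1+\sqrt2}{1+2\varepsilon}\right\}.$$

The notation $(3,23)$ means that $A$ reports ad 3, $B$ reports ads 2 and 3, and $K$ reports only her big ad. Other profiles are written in the same way.

**Claim.** If $A$ gets nothing in $(3,23)$, then $A$ gets ad 3 in $(3,123)$. The same holds with $A$ and $B$ exchanged.

*Proof.* Suppose $K$ is served in $(3,23)$. By monotonicity she still gets her big ad after also reporting her small ad, and then nobody else fits. The welfare is $\sqrt2+\varepsilon$, while the optimum is at least $2+\sqrt2$. This contradicts the ratio.

So neither $K$ nor $A$ is served in $(3,23)$, and $B$ must be. By monotonicity, $B$ gets ad 2 or ad 3 in $(3,123)$, which excludes $K$. The optimum in that profile is at least $1+\sqrt2$, and $B$ alone contributes at most $1+2\varepsilon$. Hence $A$ is served. ∎

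Two copies of ad 3 do not fit. So we may assume, by symmetry, that $A$ does not get ad 3 in $(23,23)$. Then:

1. By monotonicity, $A$ gets nothing in $(3,23)$.
2. By the claim, $A$ gets ad 3 in $(3,123)$. Hence she gets it in $(23,123)$ and in $(123,123)$.
3. Thus $B$ does not get ad 3 in $(23,123)$. By monotonicity, $B$ gets nothing in $(23,3)$.
4. By the claim, $B$ gets ad 3 in $(123,3)$, and hence in $(123,123)$.

Both advertisers get ad 3 in $(123,123)$, which is infeasible. ∎

## 5. Proof of Theorem 4

We first build a rule that is monotone in bids and under which hiding ads gains very little. We then remove that gain with a small fee and a small reward for reporting more ads. Rewards are also used to absorb rounding errors, in a different way, in [7].

For a bid vector $c$, let $a_i$ be the largest click probability in $S_i$, or $0$ if $S_i$ is empty. Let

$$V_i=\max_{k\ne i}c_ka_k.$$

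The number $V_i$ does not depend on $i$'s report, and $V_i\le\mathrm{OPT}$.

### 5.1 A base rule

**Lemma 8.** For every integer $L\ge n$ there is a deterministic rule with the following properties. Fix the other advertisers' reports, let $x_S(z)$ be $i$'s clicks when she reports $(z,S)$, and let $u_S(c)=\int_0^c x_S(z)\,dz$.

1. The welfare is at least $(1-n/L)\mathrm{OPT}$.
2. $x_S$ is nondecreasing, and it equals $a_i$ for large $z$.
3. If $S\subseteq S'$, then $u_{S'}(c)\ge u_S(c)-4V_i/L$ for all $c\ge0$.
4. The allocation and the entire step function $x_S$ can be computed in time polynomial in $L$ and the input size.

*Proof.* Put $\eta=1/(24L^5)$. If all $c_ia_i$ are zero, show nothing.

Call $i$ **dominant** if $c_ia_i>LV_i$. At most one advertiser is dominant. If there is one, show only her ad with the most clicks.

Otherwise every $V_i$ is positive, and $\mathrm{OPT}\le2LV_i$ for every $i$. In this case proceed as follows.

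- Round positive bids and click probabilities down to integer powers of $1+\eta$. Ignore advertisers who bid zero.
- Among an advertiser's ads with the same rounded click probability, retain one of least size, using a fixed tie-breaking order.
- Run a deterministic FPTAS for multiple-choice knapsack [12] on the rounded instance, with relative error $\eta^3/(10L)$.
- For each $i$, remove her selected ad if its rounded value is less than $\eta V_i$.

*Property 1.* If $i$ is dominant, then $\mathrm{OPT}\le(1+n/L)c_ia_i$, which suffices.

Otherwise, rounding, the FPTAS and the removals lose at most fractions $2\eta$, $\eta$ and $n\eta$ of OPT, respectively. The total fraction is at most $3L\eta\le n/L$. In this case, for every $i$, the additive loss is at most

$$D:=6L^2\eta V_i=V_i/(4L^3). \tag{5}$$

For the other properties, write $V=V_i$ and $a=a_i$. They are immediate if $S$ is empty or $V=0$, so assume otherwise. As $i$'s bid $z$ grows, it passes through three intervals:

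- $[0,z_1)$, possibly empty, where another advertiser is dominant and $i$ gets nothing. Here $az_1\le V/L$.
- $[z_1,z_0]$, with $z_0=LV/a$, where nobody is dominant.
- $(z_0,\infty)$, where $i$ is dominant and gets $a$ clicks.

*Property 2.* Only the middle interval needs checking. Equal rounded bids give $i$ the same ad.

Consider rounded bids $\hat z<\hat z'$, and suppose $i$ keeps an ad at the lower one. Let $\hat\alpha$ and $\hat\alpha'$ be her rounded clicks in the two FPTAS solutions. Then $\hat z\hat\alpha\ge\eta V$.

The two instances have the same feasible solutions, and each run has additive error at most $\eta^3V/5$. Adding the two near-optimality inequalities gives

$$(\hat z'-\hat z)(\hat\alpha-\hat\alpha')\le2\eta^3V/5 .$$

If $\hat\alpha'<\hat\alpha$, the left side is at least $(\eta\hat z)(\eta\hat\alpha/2)\ge\eta^3V/2$, a contradiction.

So $\hat\alpha'\ge\hat\alpha$, and the new ad is not removed. Each rounded class contains only one retained ad, so the true clicks do not decrease either.

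*Property 3.* For real $z$, let $O_S(z)$ be the optimal welfare when $i$ reports $(z,S)$. This function is nondecreasing and $a$-Lipschitz. The value $O_S(0)$ does not depend on $S$. Define

$$u_S^*(c)=O_S(\min(c,z_0))-O_S(0)+a(c-z_0)^+ .$$

By the Lipschitz property, this expression does not decrease when $z_0$ is lowered. Enlarging $S$ weakly raises $O_S$ and $a$, and weakly lowers $z_0$. Hence $u_S^*$ is nondecreasing in $S$. It now suffices to show that $|u_S-u_S^*|\le2V/L$.

On the first interval, $u_S$ is zero and $u_S^*$ grows by at most $V/L$. On the third interval, both have slope $a$.

For $z$ in the middle interval and $h>0$, evaluate the allocation chosen at $z$ at the bids $z\pm h$. By (5), $O_S(z\pm h)\ge O_S(z)-D\pm h\,x_S(z)$. Therefore

$$\frac{O_S(z)-O_S(z-h)-D}h\le x_S(z)\le\frac{O_S(z+h)-O_S(z)+D}h .$$

Integrate over $[z_1,c]$, where $z_1\le c\le z_0$. Since $O_S$ is nondecreasing and $a$-Lipschitz,

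$$\left|\int_{z_1}^c x_S(z)\,dz-\big(O_S(c)-O_S(z_1)\big)\right|\le ah+\frac{Dz_0}h .$$

For $h=V/(2La)$, the right side equals $V/L$. The total discrepancy is thus at most $2V/L$.

*Property 4.* The function $x_S$ is zero below $\eta V/a$ and constant above $z_0$. In between, it changes only at $z_1$ and at powers of $1+\eta$. So $O(\eta^{-1}\log(L/\eta))$ runs determine it. ∎

### 5.2 The mechanism

For $0<\varepsilon<1/3$, set

$$\gamma(S)=1+\frac{\varepsilon|S|}M,\qquad \beta=\frac\varepsilon{2M},\qquad \tau=\frac\varepsilon n,\qquad \mu=\frac{\beta\tau}2,\qquad L=\left\lceil\frac4{\beta\mu}\right\rceil .$$

1. Run the base rule on the **scores** $c_i=\gamma(S_i)b_i$. The numbers $V_i$ are computed from these scores.
2. Withdraw $i$'s ad if both $c_i\,x_{S_i}(c_i)<\tau V_i$ and $u_{S_i}(c_i)<\mu V_i$.
3. Charge Myerson payments with respect to the bids $b_i$.

By Property 4, all of this takes polynomial time.

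**Welfare.** We have $L\ge n/\varepsilon$. So the base rule and the withdrawals each lose at most an $\varepsilon$ fraction of the optimal welfare measured in scores. Since $b_i\le c_i\le(1+\varepsilon)b_i$, the actual welfare is at least

$$\frac{1-2\varepsilon}{1+\varepsilon}\,\mathrm{OPT}\ge(1-3\varepsilon)\,\mathrm{OPT}.$$

**Truthfulness in the bid.** Fix $i$, the other reports and a nonempty set $S$. Write $V=V_i$.

Both quantities tested in step 2 are nondecreasing in the score. So the withdrawal condition holds on a bounded initial interval $I$ of scores. Let $z^*$ be its right endpoint, with $z^*=0$ if $I$ is empty. Put $\phi=u_S(z^*)$. By continuity, $\phi\le\mu V$.

The final click function $\bar x_S$ is zero on $I$ and equals $x_S$ elsewhere. It is nondecreasing, and its integral is

$$\bar u_S(c)=(u_S(c)-\phi)^+ .$$

By Myerson's lemma, an advertiser with value $v$ who reports $S$ does best by bidding $v$. Her payment is nonnegative, and her utility is $\bar u_S(\gamma(S)v)/\gamma(S)\ge0$.

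**A lower bound on payments.** Let $P(c)=c\,\bar x_S(c)-\bar u_S(c)$ be the payment in score units. It is nondecreasing because $\bar x_S$ is. We claim that

$$\beta P(c)\ge 4V/L+\mu V-\phi\qquad\text{for all } c\notin I. \tag{6}$$

For $c\notin I$ we have $P(c)=c\,x_S(c)-u_S(c)+\phi\ge\phi$. If $\phi=\mu V$, then (6) follows from $\beta\mu\ge4/L$.

Suppose instead that $\phi<\mu V$. For $z\notin I$ sufficiently close to $z^*$, we have $u_S(z)<\mu V$, and hence $z\,x_S(z)\ge\tau V$. Thus

$$P(z)\ge\tau V-(u_S(z)-\phi).$$

Take $z=z^*$ if $z^*\notin I$, and let $z\downarrow z^*$ otherwise. This shows that $P(c)\ge\tau V$ for all $c\notin I$. Now (6) follows from $\beta\tau=2\mu\ge\mu+4/L$.

**Truthfulness in the set.** Let the true type be $(v,A)$, and let $S\subsetneq A$. Write $\gamma=\gamma(S)$ and $\gamma'=\gamma(A)$, so that $\gamma'/\gamma-1\ge\beta$.

If $S$ is empty or $\gamma v\in I$, the best utility from reporting $S$ is zero, so hiding ads does not help.

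Otherwise, monotonicity of $\bar x_S$ gives

$$\bar u_S(\gamma'v)\ge\bar u_S(\gamma v)+(\gamma'-\gamma)v\,\bar x_S(\gamma v)\ge\frac{\gamma'}\gamma\,\bar u_S(\gamma v)+\beta P(\gamma v).$$

The bound $\phi\le\mu V$ holds for the set $A$ as well. Together with Property 3, it gives

$$\bar u_A(\gamma'v)\ge u_A(\gamma'v)-\mu V\ge u_S(\gamma'v)-\frac{4V}L-\mu V=\bar u_S(\gamma'v)+\phi-\frac{4V}L-\mu V .$$

Combining the last two displays with (6) yields

$$\frac{\bar u_A(\gamma'v)}{\gamma'}\ge\frac{\bar u_S(\gamma v)}\gamma .$$

The left side is the truthful utility. The right side is the best utility obtainable by reporting $S$ with any bid. The mechanism is therefore truthful, and rescaling $\varepsilon$ proves Theorem 4. ∎
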